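\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{Le}{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ $\vrule width 1mm height 3mm depth 0mm$\par\medskip}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}

\title{Coupled AKNS-Kaup-Newell-WKI Soliton Hierarchies\\ over Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couplings of spectral problems of AKNS, Kaup-Newell and Wadati-Konno-Ichikawa
type are studied over an arbitrary simple Lie algebra. A necessary and
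sufficient condition is found for such a coupling to generate a hierarchy of
local evolution equations, and it is already forced by the existence of one
formal flow of Schr\"odinger type. The admissible couplings are given by a
parabolic subalgebra and four constants. For all of them, zero curvature
representations, commuting symmetries, conservation laws and explicit
tri-Hamiltonian structures are obtained. The coupled AKNS-Kaup-Newell
hierarchy of Ma and Zhou is a special case in rank one.
\end{abstract}

\section{Introduction}

A matrix spectral problem, if it is well chosen, generates a whole hierarchy of
commuting soliton equations. Three classical examples are the AKNS hierarchy
\cite{AKNS}, the Kaup-Newell hierarchy \cite{KN} and the
Wadati-Konno-Ichikawa (WKI) hierarchy \cite{WKI}. Their spectral matrices can
all be written with diagonal entries $\pm\la$, the off-diagonal entries being
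$(q,r)$, $(q,\la r)$ and $(\la q,\la r)$, respectively.

These examples have been extended in two directions. The first is to couple
different types. Following Zhang \cite{Zhang}, Ma and Zhou \cite{MZ} treated
the entries $(q,(\alpha+\beta\la)r)$ and obtained a tri-Hamiltonian hierarchy,
which contains the mixed Schr\"odinger equation of \cite{WKI0}. De Sole and Kac
\cite{DSK} later studied that equation within their theory of nonlocal Poisson
structures, and a combined AKNS-WKI hierarchy can be found in \cite{GZ}. The
second direction is to enlarge the Lie algebra. Systems of AKNS type are known
for reductive homogeneous spaces \cite{FK}, systems of Kaup-Newell type for
Hermitian symmetric spaces \cite{Fordy,TW}, and mixed Schr\"odinger systems for
vector potentials \cite{HW}. Related constructions with graded Lie algebras
appear in \cite{GS,FGZ}. The WKI type is less well understood, and the search
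for a simple irreducible multi-component version of its first flow is recalled
as an open problem in \cite{LMZ}.

Ma and Zhou asked under what conditions two or more given hierarchies can be
coupled, and how the coupled hierarchy is then constructed. In this paper we
answer both questions for the following class of spectral problems. Let $\fg$
be a complex simple Lie algebra and $h\ne0$ a semisimple element, and put
$\fl=\ker\ad h$ and $\fm=\operatorname{im}\ad h$. Consider
\begin{equation}\label{general}
\phi_x=U\phi,\qquad U=\la h+D u,\qquad D=A+\la B,\qquad u=u(x,t)\in\fm,
\end{equation}
where $A,B$ are constant linear operators on $\fm$ commuting with $\ad\fl$, and
$\det D\not\equiv0$. If $h$ is regular, i.e. if $\fl$ is a Cartan subalgebra,
this means that each potential carries its own arbitrary nonzero factor
$\alpha+\beta\la$. We shall prove that (\ref{general}) generates a local
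hierarchy if and only if, after rescaling the potentials,
\begin{equation}\label{special}
U=\la h+(\alpha_++\beta_+\la)\,q+(\alpha_-+\beta_-\la)\,r,\qquad
q\in\fn_+,\quad r\in\fn_-,
\end{equation}
where $\fn_\pm$ are the nilradicals of two opposite parabolic subalgebras with
Levi factor $\fl$, and
\begin{equation}\label{cond}
\beta_+\beta_-=0\quad\mbox{or}\quad h\mbox{ is regular}.
\end{equation}
All these hierarchies are tri-Hamiltonian. No novelty is claimed for the
equations in rank one, in the pure AKNS case, or in the Hermitian symmetric
case, where $\fn_\pm$ are abelian. To our knowledge the criterion is new, and
so are the coupled tri-Hamiltonian hierarchies with non-abelian $\fn_\pm$.

Hamiltonian triples and hereditary symmetry operators are built in the second
section. The third section gives the hierarchies and their zero curvature
representations, and the fourth their tri-Hamiltonian structures. The fifth
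section proves that no other couplings exist. A few remarks close the paper.

\section{Hereditary symmetry operators}

We realize $\fg$ by matrices and identify vectors with covectors by a nonzero
multiple $\langle\cdot,\cdot\rangle$ of the Killing form. Let $\ft$ be the
center of $\fl$, so that $h\in\ft$. Note that $\fm$ generates $\fg$, since the
subalgebra it generates is an ideal. Let $\cA$ be the algebra of polynomials in
$u_x,u_{xx},\dots$ whose coefficients are functions of $u$ holomorphic near
$u=0$. Its elements are called local. We write $\p=\p/\p x$ and
$[u]=(u,u_x,\dots)$.

Nonlocal operators are rational matrix pseudo-differential operators over $\cA$
in the sense of \cite{DSK}. Such an operator is invertible if its leading
coefficient is. We use three known facts.
\begin{itemize}
\item[(F1)] An invertible skew-symmetric operator is Hamiltonian if and only if
its inverse is symplectic. The symplectic condition is linear in the operator,
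while the Jacobi identity is homogeneous quadratic \cite{DSK}.
\item[(F2)] If $(\mathcal H_{ij})_{i,j=1,2}$ is a Hamiltonian operator in two
groups of fields and $\mathcal H_{22}$ is invertible, then
$\mathcal H_{11}-\mathcal H_{12}\mathcal H_{22}^{-1}\mathcal H_{21}$, with the
second group set equal to constants, is Hamiltonian (Dirac reduction
\cite{DSKV}).
\item[(F3)] If $J,M$ form a Hamiltonian pair and $J$ is invertible, then
$MJ^{-1}$ is hereditary \cite{FF}.
\end{itemize}

Fix a decomposition $\fg=\fn_+\oplus\fl\oplus\fn_-$ as in (\ref{special}), and
let $u=q+r$. Subscripts $\pm,\fl,\fm$ denote components. For $\xi\in\fm$ and
$e\in\fl$ define
\begin{align*}
\Gamma_+\xi&=[q,\xi_+]+([q,\xi_-]+[r,\xi_+])_-,& Xe&=[u,e],\\
\Gamma_-\xi&=[r,\xi_-]+([q,\xi_-]+[r,\xi_+])_+,& Y\xi&=[u,\xi]_\fl,
\end{align*}
and put $\Lambda=X\p^{-1}Y$. If $G$ acts on $\fn_\pm$ as the scalars $s_\pm$,
then expanding the brackets gives
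\begin{equation}\label{bracket}
[Gu,G\xi]=s_+s_-Y\xi+G(s_+\Gamma_++s_-\Gamma_-)\xi,\qquad [Gu,e]=GXe.
\end{equation}

\begin{pro}\label{p1}
For all constants $z,s_+,s_-$, the operator
\[
\Pi=\p-z\ad h-s_+\Gamma_+-s_-\Gamma_--s_+s_-\Lambda
\]
is Hamiltonian.
\end{pro}
\begin{pf}
Start from the affine Lie-Poisson operator $\p-\ad W$ in a $\fg$-valued field
$W$. Its $\fl$-block $\p-\ad W_\fl$ is invertible. By (F2), the constraint
$W_\fl=zh$ gives a Hamiltonian operator in $v=W_\fm$,
\[
\mathcal H\eta=\eta_x-z[h,\eta]-[v,\eta]_\fm-[v,\p^{-1}[v,\eta]_\fl].
\]
Let $s_+s_-\ne0$ and substitute $v=Gu$. Then $\mathcal HG=G\Pi$ by
(\ref{bracket}), and $G^\dagger=s_+s_-G^{-1}$. In the variable $u$ the operator
therefore becomes $G^{-1}\mathcal H(G^\dagger)^{-1}=\Pi/(s_+s_-)$.
Skew-symmetry and the Jacobi identity for $\Pi$ are polynomial conditions on
$s_\pm$, so they also hold when $s_+s_-=0$.
\end{pf}

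For the problem (\ref{special}), $D$ acts on $\fn_\pm$ as
$\mu_\pm=\alpha_\pm+\beta_\pm\la\not\equiv0$. Put
\[
\nu(\la)=\mu_+\mu_-=\nu_0+\nu_1\la+\nu_2\la^2,
\]
\[
L=\p-\alpha_+\Gamma_+-\alpha_-\Gamma_-,\qquad
C=\ad h+\beta_+\Gamma_++\beta_-\Gamma_-.
\]
The matrix $C$ is invertible over $\cA$, since it equals $\ad h|_\fm$ at $u=0$.
By Proposition \ref{p1},
\[
\Pi(\la)=L-\la C-\nu(\la)\Lambda
\]
is Hamiltonian for each value of $\la$. When $\nu_2\neq0$ this family is not a
linear pencil. The next lemma will allow us to extract a linear family from it.

\begin{Le}\label{l1}
Under the condition (\ref{cond}) we have $\nu_2\,YC^{-1}X=0$.
\end{Le}
\begin{pf}
We may assume that $\nu_2\ne0$, so that $B$ is invertible and $h$ is regular.
Fix a small $u$. By (\ref{bracket}),
\[
[h+Bu,\,e+B\xi]=\nu_2Y\xi+B(C\xi+Xe).
\]
Hence $e+B\xi$ commutes with $h+Bu$ exactly when $\xi=-C^{-1}Xe$ and
$YC^{-1}Xe=0$. The centralizer of any element of $\fg$ has dimension at least
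$\operatorname{rank}\fg=\dim\fl$. So the kernel of $YC^{-1}X$ is all of $\fl$.
\end{pf}

We now define three operators, according to the two possibilities in
(\ref{cond}).

{\bf Case 1:} $\nu_2=0$ and $h$ is arbitrary. We take
\begin{equation}\label{t1}
J=C+\nu_1\Lambda,\qquad M=L-\nu_0\Lambda,\qquad N=MJ^{-1}M.
\end{equation}
For $\fg=sl_2$ we have $\Gamma_\pm=0$, and the choice
$h=\operatorname{diag}(1,-1)$, $\mu_+=1$, $\mu_-=\alpha+\beta\la$ gives the
triple of \cite{MZ}.

{\bf Case 2:} $\nu_2\ne0$ and $h$ is regular. With
$\Theta=LC^{-1}\Lambda+\Lambda C^{-1}L$ and $\Xi=LC^{-1}\Lambda C^{-1}L$, we
take
\begin{equation}\label{t2}
\begin{gathered}
J=C+\nu_1\Lambda+\nu_2\Theta,\qquad M=L-\nu_0\Lambda+\nu_2\Xi,\\
N=LC^{-1}L-\nu_0\Theta-\nu_1\Xi .
\end{gathered}
\end{equation}

In both cases $J,M,N$ reduce at $[u]=0$ to $\ad h$, $\p$, $(\ad h)^{-1}\p^2$,
and so they are linearly independent. The operator $J$ has order zero and its
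leading coefficient depends on $u$ only, so $J$ is invertible.

\begin{pro}\label{p2}
Under the condition (\ref{cond}), every linear combination of $J,M,N$ is
Hamiltonian, and $\Phi=MJ^{-1}$ is hereditary. In particular,
\begin{equation}\label{local}
P=\nu_0J+\nu_1M+\nu_2N=\nu_0C+\nu_1L+\nu_2LC^{-1}L
\end{equation}
is a local Hamiltonian operator, of order $\deg\nu$.
\end{pro}
\begin{pf}
Take constants $\la\ne\kappa$ and put $d=\nu_1+\nu_2(\la+\kappa)$. Then
$\Pi(\kappa)-\Pi(\la)=(\la-\kappa)(C+d\Lambda)$. The operators $\Pi(\la)$,
$\Pi(\kappa)$ and $C+d\Lambda$ are invertible, and so
\[
\frac{\Pi(\la)^{-1}-\Pi(\kappa)^{-1}}{\la-\kappa}=Q^{-1},\qquad
Q=\Pi(\kappa)(C+d\Lambda)^{-1}\Pi(\la).
\]
By (F1) the left side is symplectic, and hence $Q$ is Hamiltonian. We claim that
\begin{equation}\label{Q}
Q=N-(\la+\kappa)M+\la\kappa J .
\end{equation}
In Case 1 this is clear from $Q=(M-\kappa J)J^{-1}(M-\la J)$. In Case 2,
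Lemma \ref{l1} gives $\Lambda C^{-1}\Lambda=0$. Thus
$(C+d\Lambda)^{-1}=C^{-1}-dC^{-1}\Lambda C^{-1}$, and
\begin{align*}
Q={}&(L-\kappa C)C^{-1}(L-\la C)-\nu(\kappa)\Lambda(C^{-1}L-\la)\\
&-\nu(\la)(LC^{-1}-\kappa)\Lambda-d\,(LC^{-1}-\kappa)\Lambda(C^{-1}L-\la)\\
={}&LC^{-1}L-(\la+\kappa)L+\la\kappa C\\
&+\{\nu_0(\la+\kappa)+\nu_1\la\kappa\}\Lambda
+(\nu_2\la\kappa-\nu_0)\Theta-d\,\Xi,
\end{align*}
which is (\ref{Q}). The multiples of the vectors $(\la\kappa,-\la-\kappa,1)$
with $\la\ne\kappa$ are dense in $\mathbb C^3$, so the Jacobi identity holds on
the whole span of $J,M,N$. Now (F3) applies to $\Phi$. The equality
(\ref{local}) is read off from (\ref{t1}) and (\ref{t2}).
\end{pf}

\section{Zero curvature representations}

We keep the assumptions (\ref{special}) and (\ref{cond}). To be sure that all
flows are local, we solve the stationary zero curvature equation by the block
diagonalization method of Drinfeld and Sokolov \cite{DS}.

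The map $(\tau,w)\mapsto\exp(\ad\tau)(h+w)$ from $\fm\oplus\fl$ to $\fg$ has an
invertible differential at zero. Hence there are holomorphic germs
$\tau_0(u)\in\fm$ and $w(u)\in\fl$, vanishing at $u=0$, such that
\begin{equation}\label{g}
h+Bu=g(h+w)g^{-1},\qquad g=\exp\tau_0 .
\end{equation}
Put
\[
T=g\exp\Big(\sum_{j\ge1}\tau_j\la^{-j}\Big),\qquad Z=T^{-1}UT-T^{-1}T_x .
\]
For $j\ge1$, the coefficient of $\la^{1-j}$ in $Z$ is $[h+w,\tau_j]$ plus terms
that involve only the earlier $\tau_i$. Since $\ad(h+w)$ is invertible on
$\fm$, we can choose local $\tau_j\in\fm$ one after another, vanishing at
$[u]=0$, so that $Z$ takes values in $\fl$.

In Case 1, say with $\beta_+=0$, we have $Bu\in\fn_-$. The equation
$\exp(\ad\tau_0)h=h+Bu$ is then solved in finitely many steps along the lower
central series of $\fn_-$. Thus $w=0$, $\tau_0\in\fn_-$ is a polynomial in $u$,
and all coefficients of $T^{\pm1}$ and $Z$ are differential polynomials.

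For $a\in\ft$ let $R=TaT^{-1}$. Since $[Z,a]=0$, we have $R_x=[U,R]$. Write
\begin{equation}\label{R}
R=a+\nu e+D\xi,\qquad e=\sum_{j\ge2}e_j\la^{-j},\qquad
\xi=\sum_{j\ge1}\xi_j\la^{-j},
\end{equation}
with $e_j\in\fl$ and $\xi_j\in\fm$, the other coefficients being zero. Division
by $\nu$ and $\mu_\pm$ is possible among Laurent series in $\la^{-1}$, so $e_j$
and $\xi_j$ are local, and they vanish at $[u]=0$. The ranges of $j$ in
(\ref{R}) follow from $R=O(1)$ in Case 2. If $\beta_+=0\ne\beta_-$, they follow
from $gag^{-1}-a\in\fn_-$, and likewise with the signs exchanged. If $B=0$,
they follow from $R=a+\la^{-1}[\tau_1,a]+O(\la^{-2})$.

Let $V=b+\nu f+D\eta$, where $b\in\ft$ is independent of $x$, $f\in\fl$ and
$\eta\in\fm$. By (\ref{bracket}),
\begin{equation}\label{master}
V_x-[U,V]=\nu(f_x-Y\eta)+D\{(L-\la C)\eta-X(b+\nu f)\}.
\end{equation}
Taking $V=R$, we obtain the recursion relations
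\begin{equation}\label{rec}
\begin{gathered}
\p e_j=Y\xi_j,\\
L\xi_j-C\xi_{j+1}=X(\nu_0e_j+\nu_1e_{j+1}+\nu_2e_{j+2})+\delta_{j0}Xa.
\end{gathered}
\end{equation}
The coupled hierarchy is defined by
\begin{equation}\label{K}
u_t=K_n(a):=C\xi_{n+1}+X(\nu_1e_{n+1}+\nu_2e_{n+2})+L\omega_n,\qquad n\ge0,
\end{equation}
where $\omega_n=\nu_2C^{-1}Xe_{n+1}$. By (\ref{rec}) we also have
\begin{equation}\label{K'}
K_n(a)=L(\xi_n+\omega_n)-\nu_0Xe_n,\qquad n\ge1 .
\end{equation}

\begin{thm}\label{th1}
Assume (\ref{special}) and (\ref{cond}). For all $a\in\ft$ and $n\ge0$, the
system (\ref{K}) is local and is equivalent to $U_t-V^{(n)}_x+[U,V^{(n)}]=0$,
where
\[
V^{(n)}=\la^na+\nu\sum_{j\le n}e_j\la^{n-j}
+D\Big(\omega_n+\sum_{j\le n}\xi_j\la^{n-j}\Big).
\]
In Case 1, $K_n(a)$ and $V^{(n)}$ are differential polynomials.
\end{thm}
\begin{pf}
Locality and polynomiality were shown above. Apply (\ref{master}) to $V^{(n)}$.
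The first term is $-\nu Y\omega_n$, which vanishes by Lemma \ref{l1}. The
expression in braces is a polynomial in $\la$. Subtracting from it the
corresponding expression for $\la^nR$, which is zero, we can write it as
\[
(L-\la C)\Big(\omega_n-\sum_{j>n}\xi_j\la^{n-j}\Big)
+\nu X\sum_{j>n}e_j\la^{n-j}.
\]
The polynomial part of this series is
$\la(\nu_2Xe_{n+1}-C\omega_n)+K_n(a)=K_n(a)$. Therefore
$U_t-V^{(n)}_x+[U,V^{(n)}]=D(u_t-K_n(a))$.
\end{pf}

From (\ref{rec})--(\ref{K'}), the first three vector fields are
\[
K_0=[a,u],\qquad K_1=LC^{-1}[a,u],\qquad
K_2=LC^{-1}(L\xi_1-\nu_1Xe_2)-\nu_0Xe_2 .
\]
For $\fg=sl_2$ and $a=h=\operatorname{diag}(1,-1)$ we find $\xi_1=u/\rho$ and
$e_2=-fh$, where $\rho=\sqrt{1+\nu_2qr}$ and $f=qr/(\rho+\rho^2)$. Then
$u_t=K_2$ reads
\begin{equation}\label{sl2}
\begin{aligned}
q_t&=\tfrac12(q/\rho)_{xx}-\nu_1(fq)_x-2\nu_0fq,\\
r_t&=-\tfrac12(r/\rho)_{xx}-\nu_1(fr)_x+2\nu_0fr .
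\end{aligned}
\end{equation}
This is the first nonlinear system of \cite{MZ} when $\nu=\alpha+\beta\la$, and
the WKI system when $\nu=\la^2$.

In higher rank $K_1$ can already be nonlinear. Let $\fg=sl_3$, $\mu_+=1$ and
$\mu_-=\alpha+\beta\la$. Place $q_1,q_2,q_3$ in the entries $12,23,13$ and
$r_1,r_2,r_3$ in the transposed entries. Let the roots of the first three
entries take the values $d_i\ne0$ on $h$ and $v_id_i$ on $a$, and put
$\sigma=(v_1-v_2)/d_3$. Then $u_t=K_1(a)$ is a coupling of the three-wave
system with its Kaup-Newell counterpart:
\begin{align*}
q_{1t}&=v_1q_{1x}+\sigma(\beta\p+\alpha d_1)(q_3r_2),\\
q_{2t}&=v_2q_{2x}+\sigma(\beta\p+\alpha d_2)(q_3r_1),\\
q_{3t}&=v_3q_{3x}+\sigma\{d_3q_1q_2-\beta q_3(q_1r_1-q_2r_2)\},\\
r_{1t}&=v_1r_{1x}-\sigma\{d_1q_2r_3+\beta r_1(q_2r_2-q_3r_3)\},\\
r_{2t}&=v_2r_{2x}-\sigma\{d_2q_1r_3-\beta r_2(q_1r_1-q_3r_3)\},\\
r_{3t}&=v_3r_{3x}+\sigma(\beta\p-\alpha d_3)(r_1r_2).
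\end{align*}

We end this section with a uniqueness property, valid for the general problem
(\ref{general}). Choose a Cartan subalgebra $\fh$ containing $h$, with root
vectors $E_\gamma$, and let $\Delta$ be the set of roots with $\gamma(h)\ne0$.
Then $u=\sum_{\gamma\in\Delta}u_\gamma E_\gamma$. Since $D$ commutes with
$\ad\fh$, we have $DE_\gamma=\mu_\gamma E_\gamma$ with
$\mu_\gamma=\alpha_\gamma+\beta_\gamma\la\not\equiv0$.

By a {\it formal flow} we mean a pair of series $K=\sum_{d\ge0}K^{[d]}$ and
$V=\sum_{d\ge0}V^{[d]}$ with $DK=V_x-[U,V]$, that is,
\begin{equation}\label{formal}
DK^{[d]}=(\p-\la\ad h)V^{[d]}-[Du,V^{[d-1]}],\qquad V^{[-1]}=0 .
\end{equation}
Here $K^{[d]}\in\fm$ and $V^{[d]}\in\fg[\la]$ are homogeneous polynomials of
degree $d$ in $[u]$. We require neither convergence nor any bound, uniform in
$d$, on the differential order or on the degree in $\la$. Taylor expansion
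turns $(K_n(a),V^{(n)})$ into a formal flow with $V^{[0]}=\la^na$.

\begin{Le}\label{l2}
For $d\ge1$, the equation $DK^{[d]}=(\p-\la\ad h)V^{[d]}$ has only the zero
solution. Hence a formal flow is determined by $V^{[0]}$.
\end{Le}
\begin{pf}
We drop the superscript. The $\fl$-component gives $\p V_\fl=0$, so $V_\fl=0$.
A root component gives $\mu_\gamma K_\gamma=(\p-\la\gamma(h))V_\gamma$.
Comparing degrees in $\la$, we see that $V_\gamma$ does not depend on $\la$,
and then that $(\beta_\gamma\p+\alpha_\gamma\gamma(h))V_\gamma=0$. Since $\p$
raises the differential order, $V_\gamma=0$, and so $K_\gamma=0$.
\end{pf}

\section{Tri-Hamiltonian structures}

We return to (\ref{special}) and (\ref{cond}). For $n\ge0$, let $H_n(a)$ be the
coefficient of $\la^{-n-1}$ in $\langle a,Z\rangle/\nu$. It is local, and in
Case 1 it is a differential polynomial. Below, $\p^{-1}$ is applied only to
total derivatives, and it denotes the primitive that vanishes at $[u]=0$.

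\begin{thm}\label{th2}
Assume (\ref{special}) and (\ref{cond}). For each $a\in\ft$,
\begin{equation}\label{tri}
u_t=K_n(a)=J\frac{\delta H_n(a)}{\delta u}
=M\frac{\delta H_{n-1}(a)}{\delta u}=N\frac{\delta H_{n-2}(a)}{\delta u},
\end{equation}
the three forms being valid for $n\ge0$, $n\ge1$ and $n\ge2$, respectively. All
the flows commute. All $H_n(a)$ are conserved densities of all the flows, and
they are in involution under the three Poisson brackets. When $n\ge0$ varies
and $a$ runs through a basis of $\ft$, the $K_n(a)$ are linearly independent,
and so are the functionals $\int H_n(a)\,dx$.
\end{thm}
\begin{pf}
Under a variation of $u$ we have $\delta Z=T^{-1}(\delta U)T+[Z,S]-S_x$, where
$S=T^{-1}\delta T$. Since $[a,Z]=0$,
\[
\delta\langle a,Z\rangle\equiv\langle R,D\,\delta u\rangle
=\nu\langle\xi,\delta u\rangle\pmod\p .
\]
Therefore $\delta H_n(a)/\delta u=\xi_{n+1}$.

By (\ref{rec}), $\Lambda\xi_j=Xe_j$. In Case 1, (\ref{K}) and (\ref{K'}) now say
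that $K_n=J\xi_{n+1}=M\xi_n$, and then $N\xi_{n-1}=MJ^{-1}K_{n-1}=M\xi_n=K_n$.

In Case 2, apply $YC^{-1}$ to the second relation of (\ref{rec}). By Lemma
\ref{l1} we get $YC^{-1}L\xi_j=\p e_{j+1}$, so that
\[
\Theta\xi_j=LC^{-1}Xe_j+Xe_{j+1},\qquad \Xi\xi_j=LC^{-1}Xe_{j+1}.
\]
Hence $J\xi_{n+1}$ is (\ref{K}) and $M\xi_n$ is (\ref{K'}). For $n\ge2$, the
relation (\ref{rec}) with $j=n-1$ gives
\begin{align*}
N\xi_{n-1}&=LC^{-1}(L\xi_{n-1}-\nu_0Xe_{n-1}-\nu_1Xe_n)-\nu_0Xe_n\\
&=L(\xi_n+\omega_n)-\nu_0Xe_n=K_n .
\end{align*}
This proves (\ref{tri}).

Next let $R(b)$ and $\xi(b)$ be the series belonging to $b\in\ft$, and let
$V^{(n)}$ belong to $a$. Then
\[
\p\langle R(b),V^{(n)}\rangle=\langle R(b),V^{(n)}_x-[U,V^{(n)}]\rangle
=\nu\langle\xi(b),K_n(a)\rangle .
\]
After division by $\nu$, we see that
$\langle\delta H_m(b)/\delta u,K_n(a)\rangle$ is a total derivative for all
$m,n\ge0$. This is the conservation property. By (\ref{tri}) it also gives the
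involution under $J$, $M$ and $N$.

Let $(K,V)$ and $(K',V')$ be two flows of the hierarchy, with times $t$ and
$t'$. Cross differentiation of their zero curvature equations gives
\[
D\,[\p_t,\p_{t'}]u=W_x-[U,W],\qquad W=V'_t-V_{t'}-[V,V'].
\]
The matrix $W$ is polynomial in $\la$. It vanishes at $[u]=0$, because $K,K'$
vanish there and $\ft$ is abelian. Lemma \ref{l2} yields $[\p_t,\p_{t'}]u=0$.

Finally, (\ref{rec}) shows that $K_n(a)$ and $[h,\xi_{n+1}]$ both have the
linear part $(\ad h)^{-n}\p^n[a,u]$. Since $\fm$ generates $\fg$, we have
$\ad a|_\fm\ne0$ for $a\ne0$. The linear independence follows.
\end{pf}

In particular $K_{n+1}(a)=\Phi K_n(a)$. Moreover,
\[
P\,\frac{\delta H_n(a)}{\delta u}=\nu_0K_n(a)+\nu_1K_{n+1}(a)+\nu_2K_{n+2}(a),
\]
so these combinations of the flows have a purely local Hamiltonian form.

\section{Conditions for coupling}

We now start from the general problem (\ref{general}) and show that the
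hierarchies found above are the only ones.

\begin{thm}\label{th3}
For the spectral problem (\ref{general}), the following are equivalent.
\begin{itemize}
\item[(i)] There is a formal flow with $V^{[0]}=\la^2h$.
\item[(ii)] For all $a\in\ft$ and $n\ge0$, there is a local system $u_t=K$ with
a zero curvature representation in which $V$ is local, polynomial in $\la$, and
equal to $\la^na$ at $[u]=0$.
\item[(iii)] After multiplying the potentials $u_\gamma$ by nonzero constants,
$U$ has the form (\ref{special}), and (\ref{cond}) holds.
\end{itemize}
The systems in (ii) are then those of the tri-Hamiltonian hierarchy (\ref{K}).
\end{thm}
\begin{pf}
Theorem \ref{th1} shows that (iii) implies (ii), and (ii) clearly implies (i).
The last assertion follows from Lemma \ref{l2}. So assume (i), and write
$\hat u=(\ad h)^{-1}u$. Substitution into (\ref{formal}), together with Lemma
\ref{l2}, gives
\begin{equation}\label{V1}
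K^{[1]}=\hat u_{xx},\qquad V^{[1]}=D(\la u+\hat u_x),\qquad
[Du,V^{[1]}]=[Du,D\hat u_x].
\end{equation}
Put $\nu_\gamma=\mu_\gamma\mu_{-\gamma}$. Let
$p_\gamma\in\mathbb C\cup\{\infty\}$ be the zero of $\mu_\gamma$, with
$p_\gamma=\infty$ if $\mu_\gamma$ is constant.

{\bf Step 1:} {\it If $\gamma_1,\gamma_2,\gamma_3\in\Delta$ have sum zero, then
$\nu_{\gamma_1},\nu_{\gamma_2},\nu_{\gamma_3}$ are proportional and
$p_{\gamma_1+\gamma_2}\in\{p_{\gamma_1},p_{\gamma_2}\}$.}

These three roots are pairwise non-proportional. Write $h_i=\gamma_i(h)$ and
$E_i=E_{\gamma_i}$. We use the symbolic representation \cite{GD,MN}. In a term
that is linear in each of several $u_{\gamma_i}$, we replace
$\p^nu_{\gamma_i}$ by $(h_ik_i)^n$. Then $\p$ becomes multiplication by the sum
of the corresponding $h_ik_i$.

In $K^{[2]}$ and $V^{[2]}$, take the component along the root vector
$[E_1,E_2]$ and the terms bilinear in $u_{\gamma_1},u_{\gamma_2}$. By
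(\ref{formal}) and (\ref{V1}), their symbols $\tilde K$ and $\tilde V$ satisfy
the polynomial identity
\[
\mu_{-\gamma_3}(\la)\tilde K=h_3(\la-k)\tilde V
-\mu_{\gamma_1}(\la)\mu_{\gamma_2}(\la)(k_2-k_1),\qquad
k=-\frac{h_1k_1+h_2k_2}{h_3}.
\]
Set $\la=k$. As $k$ and $k_2-k_1$ are independent variables,
$c_3=\mu_{\gamma_1}\mu_{\gamma_2}/\mu_{-\gamma_3}$ must be a polynomial, and
$\tilde K=-c_3(k)(k_2-k_1)$. It follows that
\begin{equation}\label{V2}
\tilde V=\mu_{-\gamma_3}(\la)\,c_3[\la,k]\,\frac{k_2-k_1}{h_3},\qquad
c[\la,k]:=\frac{c(\la)-c(k)}{\la-k}.
\end{equation}
The same holds after cyclic permutations of the indices, which define $c_1$ and
$c_2$.

Now pair the equation (\ref{formal}) for $d=3$ with $y\in\fh$. This gives
\[
\p\langle y,V^{[3]}\rangle=\langle[y,Du],V^{[2]}\rangle .
\]
Take the terms trilinear in $u_{\gamma_1},u_{\gamma_2},u_{\gamma_3}$, and
restrict their symbols to the plane $\sum h_ik_i=0$, on which the left side
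vanishes. On this plane $k=k_3$ in (\ref{V2}), and since $\sum h_i=0$,
\[
\frac{k_2-k_1}{h_3}=\frac{k_3-k_2}{h_1}=\frac{k_1-k_3}{h_2}\not\equiv0 .
\]
The number $\langle E_3,[E_1,E_2]\rangle$ is nonzero and cyclically invariant.
Cancelling these two common factors, we get
\[
\sum_{i=1}^3\nu_{\gamma_i}(\la)\,c_i[\la,k_i]\,\gamma_i=0 .
\]
Up to a factor, $\sum\gamma_i=0$ is the only linear relation among the three
roots. So the three coefficients $\nu_{\gamma_i}(\la)c_i[\la,k_i]$ are equal.
Any two of the $k_i$ are independent coordinates on the plane, and hence the
common value depends on $\la$ only. Thus $\deg c_i\le1$, and $c_i[\la,k_i]$ is
the constant derivative $c_i'$. On the other hand,
$\nu_{\gamma_i}c_i=\mu_{\gamma_1}\mu_{\gamma_2}\mu_{\gamma_3}$ does not depend
on $i$ either. Therefore neither does $c_i'/c_i$. This shows that the $c_i$ are
proportional, and so are the $\nu_{\gamma_i}$. The assertion about
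$p_{\gamma_1+\gamma_2}$ follows from
$\mu_{\gamma_1}\mu_{\gamma_2}=c_3\mu_{\gamma_1+\gamma_2}$, because all four
factors have degree at most one.

{\bf Step 2:} {\it After a rescaling, $U$ has the form (\ref{special}).}

Let $\gamma,\delta\in\Delta$, and suppose that $\gamma+\delta$ is a root or
zero. If $(\gamma+\delta)(h)=0$, then
\begin{equation}\label{inv}
\mu_\gamma=\mu_{-\delta},\qquad \mu_{-\gamma}=\mu_\delta,
\end{equation}
since $D$ commutes with $\ad\fl$. Otherwise Step 1 applies. In both cases
$\nu_\gamma$ and $\nu_\delta$ are proportional.

Let $\fm_1$ be spanned by the $E_\gamma$ in one proportionality class of
$\nu_\gamma$, and $\fm_2$ by the remaining $E_\gamma$, $\gamma\in\Delta$. Then
$[\fm_1,\fm_2]=0$ and $[\fl,\fm_1]\subset\fm_1$. The subalgebra generated by
$\fm_1$ is therefore a nonzero ideal, and so it is $\fg$. Thus $\fm_2$ is
central, which means $\fm_2=0$. Consequently the unordered pair
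$\{p_\gamma,p_{-\gamma}\}=\{p_+,p_-\}$ is the same for all $\gamma\in\Delta$.

If $p_+=p_-$, all $\mu_\gamma$ are proportional, and we may take any parabolic
subalgebra with Levi factor $\fl$. If $p_+\ne p_-$, put
$\Delta_\pm=\{\gamma\in\Delta:p_\gamma=p_\pm\}$, so that $\Delta_-=-\Delta_+$.
The spans $\fn_\pm$ of the corresponding root vectors are $\fl$-invariant.
Suppose that $\gamma,\delta\in\Delta_+$ and that $\gamma+\delta$ is a root. Then
$(\gamma+\delta)(h)\neq0$ by (\ref{inv}), and $\gamma+\delta\in\Delta_+$ by
Step 1. Hence $\fl\oplus\fn_\pm$ are opposite parabolic subalgebras with
nilradicals $\fn_\pm$. In either case the $\mu_\gamma$ are proportional within
each of $\fn_\pm$, and a rescaling gives (\ref{special}).

{\bf Step 3:} {\it If $\beta_+\beta_-\ne0$, then $h$ is regular.}

Rescale so that $B=1$. Define the weight of a monomial as its degree in $\la$
plus its total number of $x$-derivatives. We claim that all terms of $K$ and
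$V$ have weight at most two. This holds for $d=0$. If it first failed in degree
$d$, the parts of $(K^{[d]},V^{[d]})$ of top weight would solve the equation of
Lemma \ref{l2} with $D=\la$, which is impossible. The parts of weight two thus
form a formal flow for $U=\la(h+u)$.

We may therefore assume that $D=\la$ and $V=\la^2V_2+\la V_1+V_0$, where each
term of $V_j$ contains $2-j$ derivatives. The zero curvature equation becomes
\[
[h+u,V_2]=0,\quad \p V_2=[h+u,V_1],\quad K=\p V_1-[h+u,V_0],\quad \p V_0=0 .
\]
So $V_0=0$, and $V_1$ takes values in $\fm$ because $K$ does. With $g$ and $w$
from (\ref{g}), put $F_j=g^{-1}V_jg$. The first equation says that
$[h+w,F_2]=0$, and so $F_2$ takes values in $\fl$. The $\fl$-component of the
conjugated second equation is
\begin{equation}\label{F}
\p F_2+[(g^{-1}g_x)_\fl,F_2-h]=[w,(F_1)_\fl].
\end{equation}
By (\ref{g}) and (\ref{V1}), the terms of lowest degree in $[u]$ are
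\[
\tau_0=-\hat u+\cdots,\qquad w=\tfrac12[\hat u,u]_\fl+\cdots,\qquad
(F_1)_\fl=[\hat u,\hat u_x]_\fl+\cdots .
\]
Since $F_2^{[0]}=h$, the equation (\ref{F}) shows that $F_2-h$ has no terms of
degree below four, and that
\begin{equation}\label{obstruction}
\p F_2^{[4]}=\tfrac12\big[[\hat u,u]_\fl,[\hat u,\hat u_x]_\fl\big].
\end{equation}
Here $F_2^{[4]}$ depends on $u$ only, and $u,u_x$ are independent variables.
Setting $u_x=u$ and using Euler's identity, we get $4F_2^{[4]}=0$. So the right
side of (\ref{obstruction}) vanishes identically.

Suppose that $\zeta(h)=0$ for some root $\zeta$. Since $\fm$ generates $\fg$,
the element $[E_\zeta,E_{-\zeta}]$ cannot commute with $\fm$. As
$\Delta=-\Delta$, there is $\gamma\in\Delta$ with $(\gamma,\zeta)<0$, and then
$\gamma+\zeta\in\Delta$. Take $u=E_\gamma+E_{-\gamma}$ and
$\hat u_x=E_{\gamma+\zeta}$. The right side of (\ref{obstruction}) becomes
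\[
-\gamma(h)^{-2}\big[[E_\gamma,E_{-\gamma}],[E_{-\gamma},E_{\gamma+\zeta}]\big],
\]
a nonzero multiple of $(\gamma,\zeta)E_\zeta$. This contradiction shows that
$h$ is regular, and (iii) is proved.
\end{pf}

\section{Concluding remarks}

Theorems \ref{th1}--\ref{th3} settle the coupling problem of \cite{MZ} in the
class (\ref{general}). As an illustration, let us couple two problems with the
same $h$ by forming $D=c_1D_1+c_2D_2$, with $c_1c_2\ne0$ and
$\det D\not\equiv0$. There is one Kaup-Newell problem, $(\mu_+,\mu_-)=(1,\la)$,
for each parabolic subalgebra with Levi factor $\fl$. Each of them can be
coupled with the AKNS problem. Two different ones can be coupled if and only if
their parabolic subalgebras are opposite and $h$ is regular, since for
non-opposite subalgebras the $\nu_\gamma$ are not all proportional. For $sl_3$
with regular $h$, exactly $8$ of the $64$ ways of attaching the factor $1$ or
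$\la$ to the six potentials give a hierarchy. None of these restrictions is
visible in $sl_2$.

The WKI problem $U=\la(h+u)$ generates a local hierarchy precisely when $h$ is
regular. Its flows of second order are then
\[
u_t=\p\,C^{-1}\p\,\frac{\delta H_0(a)}{\delta u},\qquad
C\xi=[h+u,\xi]_\fm,\qquad H_0(a)=\langle a,h+w\rangle .
\]
For $sl_n$ these are systems for $n(n-1)$ potentials, and $H_0(a)$ is a linear
combination of the eigenvalues of $h+u$. The operator $P=\p\,C^{-1}\p$ has the
canonical form found by Pot\"emin and Doyle for homogeneous Hamiltonian
operators of second order (see \cite{Doyle}). On the other hand, for $n\ge3$
the unreduced vector and matrix WKI problems, in which $h$ has only two
eigenvalues, have no local flow with $V^{[0]}=\la^2h$. Both facts bear on the
problem recalled in \cite{LMZ}, where an obstruction is also noted.

In Case 2 the hierarchy is defined for $u$ near zero, and the square root in
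(\ref{sl2}) shows that some such restriction is needed. If $h$, $a$ and $u$ lie
in the split real form determined by $\fh$, and the four constants are real,
then all the systems are real. Our results do not cover spectral matrices with
potentials in $\fl$ or of higher degree in $\la$, nor reductions that impose
algebraic constraints on $u$. It would be interesting to have a similar
criterion for those.

\end{document}
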